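\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}

\title[A short proof of rigidity for Clifford shrinkers]{A short proof of rigidity and \L ojasiewicz inequalities for Clifford self-shrinkers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Sun and Zhu that a product of two round spheres is rigid as a self-shrinker in every codimension, together with their \L ojasiewicz inequalities. We expand the Gaussian area to fourth order and read off the sign of the quartic term from the four spherical harmonic components of a single function. The argument also shows that the exponents are optimal.
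\end{abstract}
\maketitle

\section{Introduction}

For a submanifold $\Sigma^n\subset\R^N$, let $x$ be the position vector and let $\mathbf H$ be minus the trace of the second fundamental form. One calls $\Sigma$ a self-shrinker when
\[
\phi_\Sigma:=\tfrac12x^\perp-\mathbf H
\]
vanishes. This paper concerns the Clifford shrinkers: from now on $k_1,k_2\geq1$, $n=k_1+k_2$, and
\[
\Sigma=\mathbb S^{k_1}_{\sqrt{2k_1}}\times\mathbb S^{k_2}_{\sqrt{2k_2}}\subset\R^{k_1+1}\times\R^{k_2+1}\subset\R^N .
\]
Fix $\alpha\in(0,1)$. A submanifold is $(C^{2,\alpha},\epsilon)$-close to $\Sigma$ if it is the graph over $\Sigma$ of a normal field of $C^{2,\alpha}$ norm at most $\epsilon$. Our aim is a simpler proof of the following three results of Sun and Zhu \cite{SZ20}.

\begin{theorem}\label{thm:rigid}
For some $\epsilon=\epsilon(\alpha,k_1,k_2)>0$, the only self-shrinkers $(C^{2,\alpha},\epsilon)$-close to $\Sigma$ are rotations of $\Sigma$.
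\end{theorem}

Evans, Lotay and Schulze \cite{ELS18} had earlier treated the Clifford torus in $\R^4$. Theorem \ref{thm:rigid} is the case $\phi_{\Sigma'}=0$ of a quantitative statement.

\begin{theorem}\label{thm:quant}
There are $C,\epsilon>0$, depending on $\alpha,k_1,k_2$, with the following property. Every submanifold $\Sigma'\subset\R^N$ that is $(C^{2,\alpha},\epsilon)$-close to $\Sigma$ becomes, after a rotation, the graph of a normal field $V$ on $\Sigma$ that is $L^2$-orthogonal to the infinitesimal rotations and obeys
\[
\|V\|_{C^{2,\alpha}}^3\leq C\|\phi_{\Sigma'}\|_{C^{0,\alpha}},\qquad
\|V\|_{W^{2,2}}^3\leq C\|\phi_{\Sigma'}\|_{L^2}.
\]
\end{theorem}

In \cite{SZ20} the second estimate is stated with $\|V\|_{L^2}$ on the left. The third result is a gradient inequality for the Gaussian area
\[
\cF(\Sigma')=(4\pi)^{-n/2}\int_{\Sigma'}e^{-|x|^2/4}.
\]

\begin{theorem}\label{thm:grad}
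If $\epsilon=\epsilon(\alpha,k_1,k_2)$ is small and $\Sigma'$ is $(C^{2,\alpha},\epsilon)$-close to $\Sigma$, then
\[
|\cF(\Sigma')-\cF(\Sigma)|^{3/4}\leq\|\phi_{\Sigma'}\|_{L^2},
\]
where the norm is taken with respect to the area measure of $\Sigma'$.
\end{theorem}

Neither of the exponents $3$ and $\frac34$ can be lowered; see Remark \ref{rmk:sharp}.

\subsection{Background}
Simon \cite{S83} derived gradient inequalities for analytic elliptic functionals by Lyapunov--Schmidt reduction, and Schulze \cite{S14} used them to prove uniqueness of compact tangent flows of mean curvature flow. That general theory gives neither an explicit exponent nor rigidity. For round cylinders, rigidity and explicit inequalities were proved in \cite{CIM15} and \cite{CM15}; see \cite{Z20} for other cylinders.

The difficulty at a Clifford shrinker is the presence of Jacobi fields that do not come from rotations. It was discovered in \cite{ELS18} for the torus, and in \cite{SZ20} in general, that these are obstructed at third order. The proof in \cite{SZ20} computes three variations of $\phi$ on an arbitrary submanifold, solves for the second order correction, evaluates nine spherical integrals, and checks the positivity of two polynomials of degrees $12$ and $10$. Iterated H\"older and Sobolev estimates then give the theorems.

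\subsection{Reduction strategy}
We exhibit the same obstruction, but at the level of $\cF$. The Gaussian area of a graph over $\Sigma$ has a closed formula involving only first derivatives. Expanding it gives the leading term $Q$ of the reduced functional, a quartic form on the non-rotational Jacobi fields. We show that $Q$ is negative definite. Euler's identity then bounds the reduced gradient below by the cube of the distance, and the theorems follow from one linear estimate.

The reduction, and the passage from the reduced functional back to the original one, are standard and go back to Simon \cite{S83}; see Chill \cite{Ch03} and, for optimal exponents, \cite{AH26}. The leading term of the reduced functional is central in Adams--Simon \cite{AS88} and Carlotto--Chodosh--Rubinstein \cite{CCR15}. Frank \cite{F22} determines the sign of a quartic term for Sobolev inequalities by expanding in spherical harmonics, and \cite{ELS18} expands $\cF$ along explicit families of tori. The description of the Jacobi fields, and the idea of testing the obstruction against the Jacobi field itself, are taken from \cite{ELS18,SZ20}. We reprove what we need from these papers.

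\subsection{Technical considerations}
The main new step is the sign computation in Section \ref{sec:sign}. A non-rotational Jacobi field has the form $ux$ with $u$ bilinear. Every term of $Q$ is a quadratic form in $u^2$, and all these forms are diagonal in the decomposition of $u^2$ into four spherical harmonics. One integration by parts constrains the sizes of the four components enough to fix the sign. We never need to write down the second order correction, put $u$ in normal form, or evaluate a spherical integral.

\subsection{Organisation of the paper}
Section \ref{sec:prelim} records the Gaussian area of a graph, and Section \ref{sec:jacobi} lists the Jacobi fields. The quartic $Q$ is computed in Section \ref{sec:variation} and estimated in Section \ref{sec:sign}. Section \ref{sec:quant} proves the theorems.

\section{Preliminaries}\label{sec:prelim}

Below, $\int$ denotes the \emph{average} over $\Sigma$, and $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ are the corresponding $L^2$ product and norm. Write points of $\Sigma$ as $x=x_1+x_2$ with $x_b\in\R^{k_b+1}$, so $|x_b|^2=2k_b$. Let $g_b,\nabla_b,\Delta_b$ be the metric, gradient and Laplacian of the $b$th factor, and let $\Pi$ be the projection onto the normal bundle of $\Sigma$. A normal field has the form
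\[
V=v_1x_1+v_2x_2+z,\qquad z:\Sigma\to\R^{N-n-2}.
\]
For small $V$ put $w_b=\log(1+v_b)$. The graph $\Sigma_V$ is parametrised by $e^{w_1}x_1+e^{w_2}x_2+z$, so its metric is $\hat g(I+P)$, where
\[
\hat g=\sum_be^{2w_b}g_b,\qquad
P=\hat g^{-1}\Big(\sum_b2k_be^{2w_b}\,dw_b\otimes dw_b+dz\cdot dz\Big).
\]
Therefore $\cE(V):=\cF(\Sigma_V)/\cF(\Sigma)=\int J_V$, with
\begin{equation}\label{eq:J}
J_V=\exp\Big(\sum_bk_b\Big(w_b+\frac{1-e^{2w_b}}2\Big)-\frac{|z|^2}4\Big)\sqrt{\det(I+P)} .
\end{equation}

Let $\phi_V$ be $\phi_{\Sigma_V}$ pulled back to $\Sigma$. By the first variation formula,
\begin{equation}\label{eq:M}
D\cE(V)Y=\langle\cM(V),Y\rangle,\qquad \cM(V):=-J_V\,\Pi\phi_V .
\end{equation}
Near $V=0$, the field $\cM(V)$ is a smooth pointwise function of $(x,V,\nabla V,\nabla^2V)$. In particular $\cM$ is a smooth map from $C^{2,\alpha}$ to $C^{0,\alpha}$ there, and $\cM(0)=0$. The quadratic part of \eqref{eq:J} is
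\[
\sum_bk_b(|\nabla v_b|^2-v_b^2)+\tfrac12|\nabla z|^2-\tfrac14|z|^2 ,
\]
so $D\cM(0)=-L$, where
\[
LV=-\sum_b(Tv_b)\,x_b+(\Delta+\tfrac12)z,\qquad T:=-\Delta-1 .
\]

\section{Jacobi fields}\label{sec:jacobi}

On $\mathbb S^k_{\sqrt{2k}}$, the spherical harmonics of degrees $0,1,2$ have eigenvalues $0,\frac12,1+\frac1k$ for $-\Delta$, and all other eigenvalues are larger. Hence on $\Sigma$ the kernel of $\Delta+\frac12$ consists of the linear functions of $x$, and
\[
\ker T=\cB:=\{x_1\cdot ax_2:\ a\in\R^{(k_1+1)\times(k_2+1)}\}.
\]
So $\cK:=\ker L$ consists of the fields with $v_1,v_2\in\cB$ and $z$ linear. Let $\cK_0=\{\Pi(Sx):S\in\mathfrak{so}(N)\}$ be the space of infinitesimal rotations. Let $\mathfrak m\subset\mathfrak{so}(N)$ consist of the matrices whose diagonal blocks, for the splitting $\R^{k_1+1}\oplus\R^{k_2+1}\oplus\R^{N-n-2}$, vanish.

\begin{lemma}\label{lem:jacobi}
The map $S\mapsto\Pi(Sx)$ is an isomorphism $\mathfrak m\to\cK_0$. Moreover $\cK_0\subset\cK$, and its orthogonal complement in $\cK$ is $\cK_1=\{ux:u\in\cB\}$.
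\end{lemma}

\begin{proof}
Block diagonal matrices give tangent fields. For $S\in\mathfrak m$ we have $Sx=(ax_2,-a^Tx_1,cx)$, where the matrices $a,c$ are arbitrary and determine $S$. Thus
\[
\Pi(Sx)=(x_1\cdot ax_2)\Big(\frac{x_1}{2k_1}-\frac{x_2}{2k_2}\Big)+cx .
\]
An element of $\cK$ is orthogonal to all of these exactly when $z=0$ and $v_1=v_2$.
\end{proof}

Let $\pi$ be the $L^2$ projection onto $\cK$, and let $(\cX,\cY)$ stand for either of the pairs $(C^{2,\alpha},C^{0,\alpha})$ and $(W^{2,2},L^2)$. The projection $\pi$ is bounded on all four spaces. By the Schauder and $L^2$ theory for the Laplacian,
\begin{equation}\label{eq:iso}
L:\cX\cap\cK^\perp\to\cY\cap\cK^\perp\quad\text{is an isomorphism.}
\end{equation}

\section{Fourth variation of the Gaussian area}\label{sec:variation}

Fix $u\in\cB$. Since $\Delta_bu=-u/2$, integration by parts gives
\begin{equation}\label{eq:ibp}
\int u^2|\nabla_bu|^2=-\frac13\int u^3\Delta_bu=\frac16\int u^4,\qquad b=1,2 .
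\end{equation}
Set
\[
\eta=k_1|\nabla_2u|^2-k_2|\nabla_1u|^2,\qquad \xi_1=k_1u^2-\eta,\qquad \xi_2=k_2u^2+\eta .
\]

\begin{proposition}\label{prop:expand}
Let $V(s)$ be a family of normal fields with $z=0$ and $w_b=su+s^2h_b+O(s^3)$ in $C^2$. Then $\cE(V(s))=1+s^4E_u(h)+O(s^5)$, where $h=(h_1,h_2)$ and
\[
E_u(h)=\sum_b\big(k_b\langle Th_b,h_b\rangle-2\langle\xi_b,h_b\rangle\big)+\frac{n(n-2)}6\int u^4-\frac{n^2}2\int|\nabla u|^4 .
\]
\end{proposition}

\begin{proof}
The errors below are uniform for $h$ bounded in $C^2$, and $E_u$ is locally Lipschitz, so we may absorb the $O(s^3)$ term into $h$. We work modulo $O(s^5)$. Since $w+\frac12(1-e^{2w})=-w^2-\frac23w^3-\frac13w^4+O(w^5)$, the exponential in \eqref{eq:J} is
\[
1-\sum_bk_bw_b^2-\frac{2n}3s^3u^3+s^4\Big(-2u^2\sum_bk_bh_b+\Big(\frac{n^2}2-\frac n3\Big)u^4\Big).
\]
The leading term $2ns^2\,\nabla u\otimes du$ of $P$ has rank at most one, so $\det(I+P)=1+\tr P$ to this order. Also
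\[
\tfrac12\tr P=\sum_{b,c}k_be^{2(w_b-w_c)}|\nabla_cw_b|^2=\sum_bk_b|\nabla w_b|^2+2s^4(h_1-h_2)\eta .
\]
The square root in \eqref{eq:J} is therefore
\[
1+\sum_bk_b|\nabla w_b|^2+s^4\Big(2(h_1-h_2)\eta-\frac{n^2}2|\nabla u|^4\Big).
\]
Multiply the two factors and average. Because $Tu=0$, the terms quadratic in $w$ give $s^4\sum_bk_b\langle Th_b,h_b\rangle$. The function $u^3$ is odd in $x_1$ and has average zero. The only cross term is $-n^2s^4u^2|\nabla u|^2$, whose average is $-\frac{n^2}3s^4\int u^4$ by \eqref{eq:ibp}. Adding up gives $E_u(h)$.
\end{proof}

The functions $u^2$ and $\eta$ are even in $x_1$, hence orthogonal to $\cB=\ker T$. So $E_u$ is unchanged when elements of $\cB$ are added to $h_1$ and $h_2$. Its critical points are the solutions of $k_bTh_b=\xi_b$. Writing $T^{-1}$ for the inverse of $T$ on $\cB^\perp$, we have $\sum_bk_b^{-1}\langle T^{-1}\xi_b,\xi_b\rangle=n\langle T^{-1}u^2,u^2\rangle+\frac n{k_1k_2}\langle T^{-1}\eta,\eta\rangle$. Thus $E_u$ has a single critical value $Q(u)$, given by
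\begin{equation}\label{eq:Q}
\frac{Q(u)}n=\frac{n-2}6\int u^4-\frac n2\int|\nabla u|^4-\langle T^{-1}u^2,u^2\rangle-\frac{\langle T^{-1}\eta,\eta\rangle}{k_1k_2}.
\end{equation}

\begin{remark}
The equations $k_bTh_b=\xi_b$ are those of \cite{SZ20} for the correction $W=\sum_b(2h_b+u^2)x_b$. In comparing them, one should read the coefficient of $u^a\Delta^au^b$ in the second variation formula of the arXiv version of \cite{SZ20} as $-2\sqrt{2/k_a}$, which is what their general formula gives, rather than $-2\sqrt{2/k_b}$. For $k_1\ne k_2$ the values of $Q$ should therefore not be expected to match the appendix of that version.
\end{remark}

\section{The obstruction on Clifford shrinkers}\label{sec:sign}

\begin{proposition}\label{prop:sign}
For every $u\in\cB$ we have $Q(u)\leq-\frac n9\int u^4$.
\end{proposition}

\begin{proof}
Assume $k_1\leq k_2$ and $\int u^4=1$. Put $f=u^2$, $M_b=1+\Delta_b$ and $\kappa=n^2/(4k_1k_2)$. Then $T=1-M_1-M_2$ and $M_bf=2|\nabla_bu|^2$, so \eqref{eq:ibp} says that
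\begin{equation}\label{eq:third}
\langle M_1f,f\rangle=\langle M_2f,f\rangle=\tfrac13 .
\end{equation}
As $f$ is quadratic in each of $x_1$ and $x_2$, it is an orthogonal sum $f_0+f_1+f_2+f_3$ of spherical harmonics with the following bidegrees and eigenvalues:
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|cccc}
 & f_0 & f_1 & f_2 & f_3\\ \hline
\text{bidegree} & (0,0) & (2,0) & (0,2) & (2,2)\\
M_1 & 1 & -1/k_1 & 1 & -1/k_1\\
M_2 & 1 & 1 & -1/k_2 & -1/k_2\\
T & -1 & 1/k_1 & 1/k_2 & 1+1/k_1+1/k_2
\end{array}
\]
Let $p_j=\|f_j\|^2$, so that $p_0+p_1+p_2+p_3=1$.

\emph{The terms with $T^{-1}$.} The function $\eta=\frac12(k_1M_2-k_2M_1)f$ is a combination of the $f_j$, with constant part $\frac12(k_1-k_2)f_0$. Since $T$ is positive on $f_1,f_2,f_3$, we get $\langle T^{-1}\eta,\eta\rangle\geq-\frac14(k_1-k_2)^2p_0$. Using $\kappa=1+(k_1-k_2)^2/(4k_1k_2)$ and the last row of the table,
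\begin{equation}\label{eq:a}
\langle T^{-1}f,f\rangle+\frac{\langle T^{-1}\eta,\eta\rangle}{k_1k_2}\geq-\kappa p_0+k_1p_1+k_2p_2+\frac{p_3}3 .
\end{equation}

\emph{The gradient term.} By the table, $(M_b-1)(M_b+1/k_b)f=0$. Pairing with $f$ and using \eqref{eq:third} gives $\|M_bf\|^2=\frac13+\frac2{3k_b}$. Next,
\[
\tfrac13-\langle M_1f,M_2f\rangle=\langle(1-M_1)f,M_2f\rangle=\frac{k_1+1}{k_1}\Big(p_1-\frac{p_3}{k_2}\Big)\leq\frac{k_1+1}{k_1}\,p_1,
\]
and likewise with the indices $1,2$ exchanged. Adding these with weights $k_1,k_2$ gives $n\langle M_1f,M_2f\rangle\geq\frac n3-\sum_b(k_b+1)p_b$. Hence
\begin{equation}\label{eq:b}
\frac n2\int|\nabla u|^4=\frac n8\|M_1f+M_2f\|^2\geq\frac n6+\frac\kappa3-\sum_{b=1}^2\frac{k_b+1}4\,p_b .
\end{equation}

\emph{The constant mode.} By \eqref{eq:third} and the table, $\frac13\geq p_0-(1-p_0)/k_2$, that is,
\[
p_0\leq\frac13+\frac2{3(k_2+1)}\leq\frac23 .
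\]
Multiplying $n\leq2k_2$ by $n\leq k_1(k_2+1)$ shows that $\kappa\leq\frac12(k_2+1)$. So $\kappa(p_0-\frac13)\leq\frac13$.

Now insert \eqref{eq:a} and \eqref{eq:b} into \eqref{eq:Q}:
\[
\frac{Q(u)}n\leq\kappa\Big(p_0-\frac13\Big)-\frac13-\sum_{b=1}^2\frac{3k_b-1}4\,p_b-\frac{p_3}3\leq-\frac{1-p_0}3\leq-\frac19 .\qedhere
\]
\end{proof}

For $U=ux\in\cK_1$ write $Q(U)=Q(u)$. Since $\|U\|^2=2n\int u^2$ and $\int u^4\geq(\int u^2)^2$, we obtain
\begin{equation}\label{eq:definite}
Q(U)\leq-\frac{\|U\|^4}{36n}.
\end{equation}

\section{Quantitative rigidity}\label{sec:quant}

We first prove the estimates for fields orthogonal to rotations, treating both pairs $(\cX,\cY)$ at once.

\begin{theorem}\label{thm:main}
If $\epsilon$ is small, $V\in\cK_0^\perp$ and $\|V\|_{C^{2,\alpha}}\leq\epsilon$, then $\|V\|_\cX^3\leq C\|\cM(V)\|_\cY$.
\end{theorem}

\subsection{The reduced functional}
If $z=0$ then $\Sigma_V\subset\R^{n+2}$, so $\cM(V)$ has no $z$ component either. Among such fields, solve $(1-\pi)\cM(U+H)=0$ for $H\in\cK^\perp$, using \eqref{eq:iso} and the implicit function theorem. This gives a smooth map $\Psi(U)=U+H(U)$, from a neighbourhood of $0$ in $\cK_1$ to the $C^{2,\alpha}$ fields with $z=0$, such that
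\[
\Psi(U)-U\in\cK^\perp,\qquad\cM(\Psi(U))\in\cK,\qquad\Psi(U)=U+O(\|U\|^2).
\]
The last property holds because $LU=0$.

\begin{proposition}\label{prop:reduced}
For small $U\in\cK_1$,
\[
\cE(\Psi(U))=1+Q(U)+O(\|U\|^5),\qquad\langle\cM(\Psi(U)),U\rangle=4Q(U)+O(\|U\|^5).
\]
\end{proposition}

\begin{proof}
Fix $U=ux$. The family $\Psi(sU)$ has $w_b=su+s^2h_b+O(s^3)$ for some $h$. Let $Y=y_1x_1+y_2x_2$ be of class $C^{2,\alpha}$. Adding $ts^2Y$ to the family replaces $h$ by $h+ty$, so Proposition \ref{prop:expand} gives
\[
\cE(\Psi(sU)+ts^2Y)=1+s^4E_u(h+ty)+O(s^5).
\]
The left side is smooth in $(s,t)$, so we may differentiate its Taylor coefficients at $t=0$:
\begin{equation}\label{eq:crit}
\langle\cM(\Psi(sU)),Y\rangle=s^2\,DE_u(h)y+O(s^3).
\end{equation}
If $Y\in\cK^\perp$ the left side vanishes, and so $DE_u(h)y=0$. If $Y\in\cK$ then $y_1,y_2\in\cB$, and $DE_u(h)y=0$ by the invariance of $E_u$. Thus $h$ is a critical point of $E_u$, and $E_u(h)=Q(U)$.

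It follows that the smooth function $G=\cE\circ\Psi$ on $\cK_1$ has fourth order Taylor polynomial $1+Q$. By Euler's identity, $DG(U)U=4Q(U)+O(\|U\|^5)$. Finally $DG(U)U=\langle\cM(\Psi(U)),U\rangle$, because $D\Psi(U)U-U\in\cK^\perp$.
\end{proof}

\subsection{H\"older and Sobolev estimates}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $U=\pi V\in\cK_1$, $Z=V-\Psi(U)\in\cK^\perp$, and $V_t=\Psi(U)+tZ$ for $0\leq t\leq1$. All these fields have $C^{2,\alpha}$ norm at most $C\epsilon$. Hence $D\cM(V_t)+L$ is a linear differential operator of order at most two whose coefficients have $C^{0,\alpha}$ norm at most $C\epsilon$. Integrating in $t$,
\begin{equation}\label{eq:linear}
\cM(V_t)=\cM(V_0)-tLZ+R_t,\qquad\|R_t\|_\cY\leq C\epsilon\|Z\|_\cX .
\end{equation}
Take $t=1$ and apply $1-\pi$, which annihilates $\cM(V_0)$. By \eqref{eq:iso}, $\|Z\|_\cX\leq C\|\cM(V)\|_\cY+C\epsilon\|Z\|_\cX$. Absorbing the last term and returning to \eqref{eq:linear}, we find
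\begin{equation}\label{eq:Z}
\|Z\|_\cX+\sup_{0\leq t\leq1}\|\cM(V_t)\|_\cY\leq C\|\cM(V)\|_\cY .
\end{equation}
Proposition \ref{prop:reduced} and \eqref{eq:definite} give $\|U\|^3\leq C\|\cM(V_0)\|$. Since $\|Z\|_\cX\leq C\epsilon$, we conclude that
\[
\|V\|_\cX^3\leq C(\|U\|^3+\|Z\|_\cX)\leq C\|\cM(V)\|_\cY .\qedhere
\]
\end{proof}

\subsection{Removing the rotations}
The following slice lemma is standard (compare \cite{ELS18,SZ20}).

\begin{lemma}\label{lem:slice}
If $\|V'\|_{C^{2,\alpha}}$ is small, then some rotation of $\Sigma_{V'}$ is the graph of a field $V\in\cK_0^\perp$ with $\|V\|_{C^{2,\alpha}}\leq C\|V'\|_{C^{2,\alpha}}$.
\end{lemma}

\begin{proof}
For small $S\in\mathfrak m$ let $F=e^S(x+V')$, and let $\psi:\Sigma\to\Sigma$ be $F$ followed by the nearest point projection onto $\Sigma$. Then $\psi$ is a diffeomorphism $C^{2,\alpha}$-close to the identity, and $e^S\Sigma_{V'}$ is the graph of $V=(F-\psi)\circ\psi^{-1}$. Moreover $\|V\|_{C^{2,\alpha}}\leq C(|S|+\|V'\|_{C^{2,\alpha}})$. For $Y\in\cK_0$,
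\[
\langle V,Y\rangle=\int(F-\psi)\cdot(Y\circ\psi)\operatorname{Jac}\psi .
\]
So the projection of $V$ to $\cK_0$ is a smooth function of $(S,V')$. It vanishes at $(0,0)$, where its derivative in $S$ is the isomorphism of Lemma \ref{lem:jacobi}. The implicit function theorem provides $S$ with $V\in\cK_0^\perp$ and $|S|\leq C\|V'\|_{C^{2,\alpha}}$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:rigid} and \ref{thm:quant}]
Rotate $\Sigma'$ by Lemma \ref{lem:slice}, which does not change the norms of $\phi_{\Sigma'}$. By \eqref{eq:M} we have $\|\cM(V)\|_\cY\leq C\|\phi_{\Sigma'}\|_\cY$, so Theorem \ref{thm:main} gives both estimates. If $\phi_{\Sigma'}=0$, they force $V=0$.
\end{proof}

\begin{remark}
The constants do not depend on $N$. The map $\Psi$ and Proposition \ref{prop:reduced} involve only $\R^{n+2}$. Both $L$ and $\pi$ act on $z$ as scalar operators, so their estimates pass to vector-valued $z$: sum over components for Sobolev norms, and pair with unit vectors for H\"older norms. The nonlinear expressions are built from Euclidean inner products and have dimension-free bounds. So do the isomorphism of Lemma \ref{lem:jacobi} and its inverse, if $\mathfrak m$ carries the Hilbert--Schmidt norm.
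\end{remark}

\subsection{The gradient inequality}

\begin{proof}[Proof of Theorem \ref{thm:grad}]
By Lemma \ref{lem:slice} we may take $\Sigma'=\Sigma_V$ with $V\in\cK_0^\perp$. Keep the notation of the proof of Theorem \ref{thm:main}, with $\cY=L^2$, and put $\mu=\|\cM(V)\|\leq C\epsilon$. By \eqref{eq:Z},
\[
|\cE(V)-\cE(V_0)|\leq\sup_t|\langle\cM(V_t),Z\rangle|\leq C\mu^2 .
\]
Applying $\pi$ to \eqref{eq:linear} at $t=1$ gives $\|\cM(V_0)\|\leq(1+C\epsilon)\mu$. So by Proposition \ref{prop:reduced} and \eqref{eq:definite},
\[
4|Q(U)|\leq(1+C\epsilon)\,\mu\,\|U\|\leq(1+C\epsilon)\,\mu\,(36n|Q(U)|)^{1/4}.
\]
Also $|\cE(V_0)-1|\leq(1+C\epsilon)|Q(U)|$. Together these give
\[
|\cE(V)-1|\leq(1+C\epsilon^{2/3})(9n/64)^{1/3}\mu^{4/3}.
\]
This proves the theorem up to a constant factor, which we now check is at most $1$. By \eqref{eq:M}, $\mu\leq(1+C\epsilon)|\Sigma|^{-1/2}\|\phi_{\Sigma'}\|_{L^2}$, and the area of $\Sigma$ is $|\Sigma|=(4\pi e)^{n/2}\cF(\Sigma)$. For small $\epsilon$ we thus have
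\[
|\cF(\Sigma')-\cF(\Sigma)|\leq\Big(\frac{n\,\cF(\Sigma)}{(4\pi e)^n}\Big)^{1/3}\|\phi_{\Sigma'}\|_{L^2}^{4/3}.
\]
Every round shrinking sphere has Gaussian area less than $2$ \cite{St94}, so $n\cF(\Sigma)<4n<(4\pi e)^n$.
\end{proof}

\begin{remark}\label{rmk:sharp}
Fix $0\neq U=ux\in\cK_1$ and let $\Sigma_s$ be the graph of $\Psi(sU)$. Since $DE_u(h)=0$ in \eqref{eq:crit} and $\cK$ is finite dimensional, $\cM(\Psi(sU))=O(s^3)$ in $C^{0,\alpha}$. By \eqref{eq:M} the same holds for $\phi_{\Sigma_s}$. On the other hand, $|\cF(\Sigma_s)-\cF(\Sigma)|\geq cs^4$ by Proposition \ref{prop:reduced} and \eqref{eq:definite}. The rotation invariant function $|x|^2-2n$ equals $4nsu+O(s^2)$ on $\Sigma_s$, so no rotation writes $\Sigma_s$ as a small graph with $L^2$ norm below $c|s|$. Hence the exponents in Theorems \ref{thm:quant} and \ref{thm:grad} are optimal.
\end{remark}

\end{document}
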